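# LINDEBERG AND LYAPUNOV CONDITIONS FOR PROJECTIONS OF CONVEX BODIES

Claude

*Autonomous unpublished manuscript*

Let $X$ be uniformly distributed on an isotropic convex body in $\mathbf R^n$, or more generally be isotropic and satisfy a Poincaré inequality. We show that $X$ has a system of $O(n)$ directions which play the part that the coordinate axes play for independent summands. For each $\varepsilon>0$ there are $\delta>0$, not depending on $n$, and fewer than $n/\delta$ unit vectors $u_j$, such that every unit vector $\theta$ with

$$\max_j|\theta\cdot u_j|\le\delta$$

gives a projection $\theta\cdot X$ within $\varepsilon$ of the normal in the $L^1$ distance. Our $\delta$ is of order $\varepsilon^2$ up to logarithms, which is optimal. We also prove a Lyapunov bound with optimal exponent, describe the projections which are not close to normal, and give explicit sets of directions that work for all bodies.

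## 1. Introduction

Let $X\in\mathbf R^n$ be *isotropic*, that is, have mean zero and identity covariance matrix. For a unit vector $\theta$, let $F_\theta$ be the distribution function of $\theta\cdot X$. With $Z$ a standard normal variable and $\Phi$ its distribution function, we study the $L^1$ distance

$$d(\theta)=\|F_\theta-\Phi\|_1=\sup_h\{Eh(\theta\cdot X)-Eh(Z)\},\tag{1}$$

where the supremum, which is attained, is over $1$-Lipschitz functions.

When the coordinates of $X$ are independent with bounded third moments, the good directions are easy to recognize. The distance $d(\theta)$ is at most a constant times the Lyapunov ratio $\sum_i|\theta_i|^3$, so it is small under the Lindeberg-type condition that $\max_i|\theta_i|$ is small. Goldstein [12] used zero biasing to prove explicit bounds of this kind for independent sums and for cone measure on the $\ell_p^n$ sphere. He also observed that work on general convex bodies estimates the measure of the set of good directions, and gives no bound for a specified one.

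The theory has kept these two branches. Following Sudakov [24] and Anttila, Ball and Perissinaki [2], Klartag [17] proved that most projections of any isotropic convex body are nearly normal; see [8] and [14] for later work on the rate. Bounds for specified directions have relied on symmetry, as in Meckes and Meckes [21] and in Klartag's bound $C\sum_i\theta_i^4$ for coordinate symmetric bodies [18]. To the best of our knowledge, neither the Lindeberg nor the Lyapunov condition has had a counterpart for a general body. The goal of this paper is to supply both.

Our only assumption beyond isotropy is the Poincaré inequality

$$\operatorname{Var}f(X)\le K\,E|\nabla f(X)|^2\qquad\text{for all smooth }f.\tag{2}$$

Linear functions show that $K\ge1$. The conjecture of Kannan, Lovász and Simonovits [16] was settled in 2026, and we quote it from Theorem 1.1 of [4] (see also [3] and the references in both): *every isotropic log-concave $X$, in any dimension, satisfies (2) with $K$ a universal constant.* All the results below therefore hold with universal constants for uniform distributions on isotropic convex bodies.

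**THEOREM 1.1.** *Let $X\in\mathbf R^n$ be isotropic and satisfy (2). For $\varepsilon\in(0,1]$ set*

$$\delta=\left(\frac{\varepsilon}{4K\log(1+16/\varepsilon^2)}\right)^2.\tag{3}$$

*Any list of unit vectors $\theta_i$ with $d(\theta_i)>\varepsilon$ for all $i$, and $|\theta_i\cdot\theta_j|\le\delta$ for all $i\ne j$, has fewer than $n/\delta$ members. Consequently there are unit vectors $u_1,\dots,u_N$, with $0\le N<n/\delta$, such that for every unit vector $\theta$,*

$$\max_j|\theta\cdot u_j|\le\delta\qquad\text{implies}\qquad\|F_\theta-\Phi\|_1\le\varepsilon.\tag{4}$$

A uniformly chosen direction fails the condition in (4) with probability at most $2Ne^{-n\delta^2/2}$, so the central limit theorem for convex bodies is a consequence. Theorem 1.1 says considerably more. A set of exponentially small measure can contain exponentially many nearly orthogonal vectors, whereas the set of bad directions contains only $O(n)$, as it does for the cube.

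Section 2 contains the basic estimate, and Theorem 1.1 is proved in Section 3. In Section 4 we construct a measure $\rho$ on the unit sphere, with $\int(\theta\cdot u)^2d\rho(u)=|\theta|^2$ for all $\theta$, such that

$$|Eh(\theta\cdot X)-Eh(Z)|\le\frac K2\|h'''\|_\infty\left(\int|\theta\cdot u|^3\,d\rho(u)\right)^{1/2}$$

for all unit vectors $\theta$ and smooth $h$. When $\rho$ has unit masses at the coordinate vectors, the integral is the usual Lyapunov ratio.

Section 5 treats the directions which fail the Lindeberg condition. There is again a list of $O(n)$ vectors, and every projection is close in law to the sum of a normal variable and an independent projection along a combination of boundedly many vectors from the list.

In Section 6 we give directions that do not depend on the body. For instance, if $\theta\cdot X$ is the standardized sum of a simple random sample of $s$ coordinates of $X$, taken with random signs, then

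$$Ed(\theta)^2\le8K^2\max(s^{-2},3/n).$$

Section 7 shows that the power of $\varepsilon$ in (3) and the square root in the Lyapunov bound cannot be improved.

## 2. Interpolation under the Poincaré inequality

From here through Section 6, $X$ is isotropic and satisfies (2), and $Z$ is independent of $X$. By [13] there are positive constants $c_0,C_0$, depending only on $K$, such that

$$E\exp(c_0|a\cdot X|)\le C_0\qquad\text{for }|a|\le1.\tag{5}$$

In particular $X$ has moments of all orders. For matrices and tensors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Hilbert–Schmidt inner product and norm. Thus $\langle x^{\otimes3},y^{\otimes3}\rangle=(x\cdot y)^3$, and applying a contraction to one factor of a tensor does not increase its norm.

The first lemma bounds the error in Stein's characterization of the normal. With one application of (2), such an estimate underlies the Stein kernel bounds of Courtade, Fathi and Pananjady [11]. Removing the affine part and applying (2) twice is the device used for second-order concentration in [7].

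**LEMMA 2.1.** *Let $V:\mathbf R^n\to\mathbf R^n$ be smooth with bounded second derivatives, and let $B$ be an $n\times n$ matrix. Then*

$$\big|E[\operatorname{div}(BV)(X)-X\cdot BV(X)]\big|\le K\|B\|\,\big(E\|\nabla^2V(X)\|^2\big)^{1/2},$$

*where $\nabla^2V$ is the tensor with entries $\partial_b\partial_cV_a$.*

PROOF. Let $J$ be the expectation of the Jacobian matrix of $V$ at $X$, and set $\widetilde V(x)=V(x)-EV(X)-Jx$. By isotropy,

$$E[X\cdot B\widetilde V(X)]=E[X\cdot BV(X)]-\operatorname{tr}(BJ),$$

and $\operatorname{tr}(BJ)=E\operatorname{div}(BV)(X)$. Since $E|B^{\mathsf T}X|^2=\|B\|^2$, the quantity to be bounded is at most $\|B\|(E|\widetilde V(X)|^2)^{1/2}$. The components of $\widetilde V$ and their first derivatives all have mean zero, so (2) gives

$$E|\widetilde V(X)|^2\le KE\|\nabla\widetilde V(X)\|^2\le K^2E\|\nabla^2V(X)\|^2.\qquad\square$$

We will shrink many directions to zero at once, replacing the lost variance by that of a normal variable. For $v>0$ write $P_vh(y)=Eh(y+\sqrt vZ)$. Then

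$$\|(P_vh)'''\|_\infty\le\|h'''\|_\infty\qquad\text{and}\qquad\|(P_vh)'''\|_\infty\le\frac{E|Z^2-1|}{v}\|h'\|_\infty\le\frac{\|h'\|_\infty}v,\tag{6}$$

the second by two integrations by parts and $E|Z^2-1|=4(2\pi e)^{-1/2}<1$.

**LEMMA 2.2.** *Let $\eta\ge0$, let $R(t)$ be a continuous matrix function, and let $x_1(t),\dots,x_N(t)$ solve $x_i'=-Rx_i$ on an interval where each $v_i=\eta^2+1-|x_i|^2$ is positive. Let each $h_i$ be Lipschitz or have bounded third derivative, and for constants $a_i$ set*

$$U(t)=\sum_ia_iEh_i\big(x_i\cdot X+\sqrt{v_i}\,Z\big).$$

*If $\|(P_{v_i}h_i)'''\|_\infty\le b_i(t)$ for all $i$, then*

$$|U'(t)|\le K\|R\|\max_{|c_i|\le b_i}\Big\|\sum_ia_ic_i\,x_i^{\otimes3}\Big\|.$$

PROOF. Write $g_i=P_{v_i}h_i$. As $\partial_vP_vh=\frac12(P_vh)''$ and $v_i'=2x_i\cdot Rx_i$,

$$U'=\sum_ia_iE\big[(x_i\cdot Rx_i)\,g_i''(x_i\cdot X)-(X\cdot Rx_i)\,g_i'(x_i\cdot X)\big].$$

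This is the expectation in Lemma 2.1 for $B=R$ and $V(y)=\sum_ia_ig_i'(x_i\cdot y)x_i$. For this field, $\nabla^2V(y)=\sum_ia_ig_i'''(x_i\cdot y)x_i^{\otimes3}$. $\square$

## 3. The Lindeberg condition

Theorem 1.1 follows from a bound on the average of $d$ over nearly orthogonal directions.

**PROPOSITION 3.1.** *Let $\delta\ge0$, and let $\theta_1,\dots,\theta_N$ be unit vectors with $|\theta_i\cdot\theta_j|\le\delta$ for $i\ne j$. Then for every $\eta>0$,*

$$\frac1N\sum_{i=1}^Nd(\theta_i)\le2\eta+K\Big(\sqrt\delta+\sqrt{n/N}\Big)\log(1+\eta^{-2}).$$

The difficulty is that the $\theta_i$ may have large components in subspaces of dimension much smaller than $n$. The ordinary Ornstein–Uhlenbeck interpolation, $R=I$, then loses a power of $n$. We therefore let the directions determine the rates, so that the subspaces in which they are most crowded are made normal first.

PROOF. Put $\ell=\log(1+\eta^{-2})$. For a matrix $D$ define

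$$x_i=D\theta_i,\qquad v_i=\eta^2+1-|x_i|^2,\qquad A=\frac1N\sum_i\frac{x_ix_i^{\mathsf T}}{v_i},\qquad R=I+\frac{\sqrt n}{\|A\|}A.$$

These are smooth functions of $D$ on the open set where $D$ is invertible and every $v_i$ is positive. On that set $I\le R\le(1+\sqrt n)I$ and $\|R\|\le2\sqrt n$. Let $D(t)$ solve $D'=-RD$ with $D(0)=I$. The bounds on $R$ give

$$e^{-(1+\sqrt n)t}|y|\le|D(t)y|\le e^{-t}|y|\qquad\text{for all }y.$$

Hence the solution exists for all $t\ge0$, each $D(t)$ is a contraction, and

$$\frac{|x_i|^2}{v_i}\le g(t):=\frac{e^{-2t}}{\eta^2+1-e^{-2t}},\qquad\text{where}\quad\int_0^\infty g(t)\,dt=\frac\ell2.\tag{7}$$

Next,

$$\frac d{dt}\,\frac1N\sum_i\log v_i=2\operatorname{tr}(AR)\ge2\sqrt n\,\|A\|.$$

Each $v_i$ increases from $\eta^2$ to $1+\eta^2$, so

$$\int_0^\infty2\sqrt n\,\|A\|\,dt\le\ell.\tag{8}$$

Let $h_i$ attain the supremum in (1) for $\theta_i$, and form $U$ as in Lemma 2.2 with $a_i=1/N$. By (6) we may take $b_i=1/v_i$. The tensor $\sum_ic_ix_i^{\otimes3}$ is obtained from $\sum_ic_i\,\theta_i\otimes x_i\otimes x_i$ by applying the contraction $D$ to the first factor. So if $|c_i|\le1/v_i$, separating the terms with $i\ne j$ from the diagonal gives

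$$\Big\|\frac1N\sum_ic_ix_i^{\otimes3}\Big\|^2\le\frac1{N^2}\sum_{i,j}c_ic_j(\theta_i\cdot\theta_j)(x_i\cdot x_j)^2\le\delta\|A\|^2+\frac{g(t)^2}N.$$

Lemma 2.2, (7) and (8) now yield

$$|U(0)-U(\infty)|\le2K\sqrt n\int_0^\infty\Big(\sqrt\delta\,\|A\|+\frac{g(t)}{\sqrt N}\Big)dt\le K\ell\Big(\sqrt\delta+\sqrt{n/N}\Big).$$

Finally,

$$U(0)-U(\infty)=\frac1N\sum_i\Big(Eh_i(\theta_i\cdot X+\eta Z)-Eh_i\big(\sqrt{1+\eta^2}\,Z\big)\Big),$$

which differs from $N^{-1}\sum_id(\theta_i)$ by at most $2\eta$. $\square$

PROOF OF THEOREM 1.1. Take $\eta=\varepsilon/4$ in Proposition 3.1. By (3), a list with $N\ge n/\delta$ has average distance at most $\varepsilon/2+\varepsilon/4+\varepsilon/4$, which proves the first claim. Let $u_1,\dots,u_N$ be a longest list of the kind described in the theorem. A vector $\theta$ violating (4) could be appended to it. $\square$

For log-concave $X$, the conclusion of (4) also gives total variation distance at most $\sqrt{3\varepsilon}$, by the following smoothing argument; compare [22]. The density $p$ of $\theta\cdot X$ is log-concave and bounded by $1$ ([20], Lemma 5.5), so it has variation at most $2$. The normal density $\varphi$ has variation at most $1$. With $k$ the density of $\eta Z$,

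$$\|p-\varphi\|_1\le3\eta+\|(F_\theta-\Phi)*k'\|_1\le3\eta+d(\theta)/\eta,$$

and we take $\eta^2=d(\theta)/3$.

## 4. The Lyapunov bound

A measure $\rho$ on the unit sphere is called isotropic if $\int uu^{\mathsf T}d\rho(u)=I$. Such measures have total mass $n$ and form a convex, weakly compact set. For a unit vector $\theta$, let

$$L_\rho(\theta)=\int|\theta\cdot u|^3d\rho(u)\qquad\text{and}\qquad\zeta(\theta)=\sup_{\|h'''\|_\infty\le1}|Eh(\theta\cdot X)-Eh(Z)|.$$

The distance $\zeta(\theta)$ is finite by Taylor's theorem, as the first two moments of $\theta\cdot X$ and $Z$ agree.

**THEOREM 4.1.** *There is an isotropic measure $\rho$, depending only on the distribution of $X$, such that for every unit vector $\theta$,*

$$\zeta(\theta)\le\frac K2\,L_\rho(\theta)^{1/2}.\tag{9}$$

Applying the definition of $\zeta$ to $P_{\eta^2}h$ and using (6) gives $d(\theta)\le2\eta+\zeta(\theta)/\eta^2$. Hence $d(\theta)\le3\zeta(\theta)^{1/3}$, and (9) also bounds the $L^1$ distance. The proof begins with a separation argument of the kind used for Pietsch's factorization theorem.

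PROOF. For each $\theta$, the isotropic measures satisfying (9) form a closed set. By compactness, it suffices to treat finitely many directions $\theta_1,\dots,\theta_N$. Write $\zeta_i=\zeta(\theta_i)$.

The vectors $(K^2L_\rho(\theta_i)/4-\zeta_i^2)_{i\le N}$ form a compact convex set as $\rho$ varies. If this set missed the nonnegative orthant, some probability vector would have negative inner product with all its elements. It is therefore enough to find, for each probability vector $p$, an isotropic $\rho$ with

$$q:=\sum_ip_i\zeta_i^2\le\frac{K^2}4\sum_ip_iL_\rho(\theta_i).\tag{10}$$

We may assume $q>0$. Until the last display of the proof, sums are over the indices with $p_i\zeta_i>0$.

*Construction of $\rho$:* Set

$$A=\sum_ip_i\zeta_i^2\,\theta_i\theta_i^{\mathsf T},\qquad D=(I+2tA)^{-1/2},\qquad R=AD^2,$$

so that $D'=-RD$. Let $\Pi$ be the orthogonal projection onto the range of $A$. Diagonalizing $A$, whose trace is $q$, gives

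$$\int_0^\infty\|R\|^2dt=\frac q2\qquad\text{and}\qquad\int_0^\infty D^2AD^2\,dt=\frac12\Pi.\tag{11}$$

With $y_j(t)=D^2\theta_j$, define $\rho_0$ by

$$\int f\,d\rho_0=2\int_0^\infty\sum_jp_j\zeta_j^2\,|y_j|^2f(y_j/|y_j|)\,dt.$$

By (11), $\int uu^{\mathsf T}d\rho_0=\Pi$. Adding unit masses at an orthonormal basis of the kernel of $A$ produces an isotropic measure $\rho$. Since $|y_j|\le1$,

$$\int_0^\infty\sum_jp_j\zeta_j^2\,|\theta\cdot y_j|^3dt\le\frac12L_\rho(\theta)\qquad\text{for all }\theta.\tag{12}$$

*Verification of (10):* For $\gamma\in(0,1)$, choose $h_i$ with $\|h_i'''\|_\infty\le1$ and $Eh_i(\theta_i\cdot X)-Eh_i(Z)\ge(1-\gamma)\zeta_i$. Apply Lemma 2.2 with $\eta=0$, $x_i=D\theta_i$, $a_i=p_i\zeta_i$ and $b_i=1$. As $\theta_i$ lies in the range of $A$, we have $v_i>0$ for $t>0$, and $x_i\to0$ as $t\to\infty$. Thus $U(0)-U(\infty)\ge(1-\gamma)q$.

For $|c_i|\le1$, the inequality $2\zeta_i\zeta_j\le\zeta_i^2+\zeta_j^2$ and symmetry give

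$$\Big\|\sum_ia_ic_ix_i^{\otimes3}\Big\|^2\le\sum_{i,j}p_ip_j\zeta_i\zeta_j|x_i\cdot x_j|^3\le\sum_ip_i\sum_jp_j\zeta_j^2|\theta_i\cdot y_j|^3.$$

Integrating the bound of Lemma 2.2, and using the Cauchy–Schwarz inequality with (11) and (12), we obtain

$$(1-\gamma)q\le K\Big(\frac q2\Big)^{1/2}\Big(\frac12\sum_{i=1}^Np_iL_\rho(\theta_i)\Big)^{1/2}.$$

Letting $\gamma\to0$ proves (10). $\square$

## 5. Arbitrary projections

A weighted sum of independent variables is close in law to its few largest terms plus an independent normal variable. We now show that the same description holds for $X$. Write $d_1(Y,Y')$ for the $L^1$ distance between the distribution functions of $Y$ and $Y'$.

**THEOREM 5.1.** *For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and $K$, and there are unit vectors $u_1,\dots,u_N$ with $N\le n/\delta$, such that the following holds. Whenever $|a|\le|\theta|=1$ and $\max_j|(\theta-a)\cdot u_j|\le\delta$,*

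$$d_1\Big(\theta\cdot X,\ a\cdot X+\sqrt{1-|a|^2}\,Z\Big)\le\varepsilon.\tag{13}$$

*For every unit vector $\theta$, one such $a$ is the orthogonal projection of $\theta$ onto the span of at most $\delta^{-2}$ of the $u_j$.*

The case $a=0$ is a qualitative form of (4). The case $|a|=1$ says that, up to $\varepsilon$, the law of any projection is determined by the $O(n)$ numbers $\theta\cdot u_j$, each known only to accuracy $\delta$.

The proof uses cumulants. By (5), $\psi(z)=\log Ee^{z\cdot X}$ is analytic near the origin. Let $\kappa_m=\nabla^m\psi(0)$, a symmetric tensor which we also regard as an $m$-linear form. The $m$th cumulant of $a\cdot X$ is then $\kappa_m(a,\dots,a)$. The next lemma follows by iterating (2) on polynomials, a familiar technique; see, for instance, [1].

**LEMMA 5.1.** *For $r\ge1$ and $a\in\mathbf R^n$,*

$$\|\kappa_{r+1}(a,\cdot,\dots,\cdot)\|\le r!\,K^{r/2}|a|.$$

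PROOF. Define the Appell polynomials $Q_r$, with values in the symmetric tensors of order $r$, by

$$e^{z\cdot x-\psi(z)}=\sum_{r\ge0}\frac{\langle Q_r(x),z^{\otimes r}\rangle}{r!}.$$

Taking expectations shows that $EQ_r(X)=0$ for $r\ge1$. Differentiating in $x_i$ shows that, for symmetric $S$, we have $\partial_i\langle Q_r,S\rangle=r\langle Q_{r-1},S_i\rangle$, where $S_i=S(e_i,\cdot,\dots,\cdot)$. Since $\sum_i\|S_i\|^2=\|S\|^2$, induction from $Q_0=1$ using (2) gives

$$E\langle Q_r(X),S\rangle^2\le K^r(r!)^2\|S\|^2.$$

Comparing coefficients in $E[(a\cdot X)e^{z\cdot X-\psi(z)}]=a\cdot\nabla\psi(z)$ gives

$$\langle\kappa_{r+1}(a,\cdot,\dots,\cdot),S\rangle=E[(a\cdot X)\langle Q_r(X),S\rangle].$$

The claim follows from the Cauchy–Schwarz inequality. $\square$

The second lemma is a version of Proposition 3.1 for tensors, in which only one of the arguments need be nearly orthogonal along the list.

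**LEMMA 5.2.** *Let $T$ be a symmetric tensor of order $m\ge3$ on $\mathbf R^n$ with $\|T(a,\cdot,\dots,\cdot)\|\le b|a|$ for all $a$. Let $w_1,\dots,w_N$ and $y_1,\dots,y_N$ lie in the unit ball, with $|w_i\cdot w_j|\le\beta$ for $i\ne j$, where $\beta\ge0$. Then*

$$\Big|\frac1N\sum_iT(w_i,y_i,\dots,y_i)\Big|\le mb\sqrt{2(\beta+n/N)}.$$

PROOF. Let $A=N^{-1}\sum_i(w_iw_i^{\mathsf T}+y_iy_i^{\mathsf T})$, so that $\operatorname{tr}A\le2$. Put $H=e^{-tA/2}$ and

$$f(t)=\frac1N\sum_iT(H^2w_i,H^2y_i,\dots,H^2y_i).$$

All the vectors lie in the range of $A$, so $f(\infty)=0$.

The derivative $f'$ is a sum of $m$ terms. In each, one argument carries $-AH^2$ in place of $H^2$. Transfer the matrix $AH$ from that argument to $T$. By symmetry and the hypothesis on $T$, the resulting tensor has norm at most $b\|AH\|$. It is paired with a tensor obtained from

$$S=\frac1N\sum_iw_i\otimes Hy_i\otimes Hy_i\otimes y_i^{\otimes(m-3)}$$

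by applying a contraction to each factor. Hence $|f'|\le mb\|AH\|\|S\|$.

Separating the diagonal terms, and using $N^{-1}\sum_iy_iy_i^{\mathsf T}\le A$,

$$\|S\|^2\le\frac\beta{N^2}\sum_{i,j}(Hy_i\cdot Hy_j)^2+\frac1{N^2}\sum_i|Hy_i|^2\le\beta\operatorname{tr}(A^2H^4)+\frac{\operatorname{tr}(AH^2)}N.$$

Diagonalizing $A$ now shows that $\int_0^\infty\|S\|^2dt\le\beta+n/N$ and $\int_0^\infty\|AH\|^2dt=\operatorname{tr}A\le2$. The Cauchy–Schwarz inequality bounds $|f(0)|$ as claimed. $\square$

PROOF OF THEOREM 5.1. By (5), both variables in (13) satisfy $Ee^{c_0|Y|}\le C_1$, with $C_1$ depending only on $K$. The class of laws with this property is compact for $d_1$. On it, cumulants are continuous and determine the law. By compactness there are $M\ge3$ and $\gamma>0$, depending only on $\varepsilon$ and $K$, such that two laws in the class are within $\varepsilon$ whenever their first $M$ cumulants differ by at most $2M\gamma$.

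Put $b=(M-1)!K^{(M-1)/2}$ and $\beta=\gamma^2/(4M^2b^2)$. For $3\le m\le M$, call a vector $w$ in the unit ball *$m$-bad* if $|\kappa_m(w,y,\dots,y)|>\gamma$ for some $y$ in the unit ball. Consider a list of $m$-bad vectors whose pairwise inner products are at most $\beta$ in absolute value. After changing signs so that the corresponding values of $\kappa_m$ are positive, Lemmas 5.1 and 5.2 show that the list has fewer than $n/\beta$ members.

Choose a longest such list for each $m$, and let $u_1,\dots,u_N$ be all their members, rescaled to unit length. With $\delta=\beta/M$ we have $N\le n/\delta$.

If $\max_j|(\theta-a)\cdot u_j|\le\delta$, then $w=(\theta-a)/2$ is not $m$-bad for any $3\le m\le M$, as otherwise it would extend one of the lists. With $y_s=a+s(\theta-a)$, which lies in the unit ball for $0\le s\le1$,

$$|\kappa_m(\theta,\dots,\theta)-\kappa_m(a,\dots,a)|=2m\Big|\int_0^1\kappa_m(w,y_s,\dots,y_s)\,ds\Big|\le2M\gamma.$$

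The two variables in (13) have the same mean and variance, and the normal summand does not affect higher cumulants. This proves (13).

For the last claim, start from $a=0$. As long as $|(\theta-a)\cdot u_j|>\delta$ for some $j$, add $u_j$ to the vectors already selected and let $a$ be the projection of $\theta$ onto their span. Each step lowers $|\theta-a|^2$ by more than $\delta^2$, so there are at most $\delta^{-2}$ steps. $\square$

## 6. Explicit directions and simple random sampling

The vectors $u_j$ above depend on $X$. The first claim of Theorem 1.1, however, shows that any sufficiently long list of nearly orthogonal directions contains a good one, whatever the body. For well spread lists, Stein's equation gives a sharper bound with no logarithm. For a finitely supported probability measure $\pi$ on the sphere, let

$$\lambda(\pi)=\sup_{\|T\|\le1}\int\langle T,\theta^{\otimes3}\rangle^2\,d\pi(\theta).$$

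**PROPOSITION 6.1.** *For every such $\pi$,*

$$\int d(\theta)^2\,d\pi(\theta)\le4K^2n\,\lambda(\pi).$$

PROOF. Let $\pi$ put mass $p_i$ at $\theta_i$, and write $d_i=d(\theta_i)$ and $q=\sum_ip_id_i^2$. For smooth $1$-Lipschitz $h_i$, Stein's equation

$$f_i'(y)-yf_i(y)=h_i(y)-Eh_i(Z)$$

has a smooth solution with $|f_i''|\le2$; see [10], Lemma 2.4. For $V(x)=\sum_ip_id_if_i(\theta_i\cdot x)\theta_i$ and $\|T\|\le1$, the Cauchy–Schwarz inequality gives $|\langle T,\nabla^2V(x)\rangle|\le2\sqrt{q\lambda(\pi)}$. Lemma 2.1 with $B=I$ therefore yields

$$\sum_ip_id_i\big(Eh_i(\theta_i\cdot X)-Eh_i(Z)\big)\le2K\sqrt{nq\lambda(\pi)}.$$

The supremum of the left side over the $h_i$ is $q$. $\square$

Two orthonormal bases of $\mathbf R^n$ are *mutually unbiased* if $|e\cdot e'|=n^{-1/2}$ whenever $e$ belongs to one and $e'$ to the other. When $n$ is a power of $4$, Kerdock codes provide $n/2+1$ explicit bases which are pairwise mutually unbiased [9].

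**COROLLARY 6.1.** *If $\Theta$ is the union of $m$ pairwise mutually unbiased bases, then*

$$\sum_{\theta\in\Theta}d(\theta)^2\le4K^2(n+m).$$

*In particular, the average of $d(\theta)^2$ over the Kerdock directions is at most $12K^2/n$.*

PROOF. The Gram matrix $G$ of $\Theta$ has operator norm $m$. The Gram matrix of the tensors $\theta^{\otimes3}$ has entries $(\theta\cdot\theta')^3$, and so equals $(1-1/n)I+G/n$. For $\pi$ uniform on $\Theta$ it follows that $\lambda(\pi)\le(1+m/n)/(mn)$. Now apply Proposition 6.1. $\square$

A cube aligned with one of the bases already contributes a constant times $n$ to the sum, so the order of the first bound is optimal.

Our second example is simple random sampling of coordinates. Bobkov [5, 6] studied the concentration of the laws of sums of uncorrelated variables with random signs, and of sums over random subsets. Under (2), combining the two randomizations gives the following rate.

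**COROLLARY 6.2.** *Let $S$ be a simple random sample of size $s$ from $\{1,\dots,n\}$, let $\xi_1,\dots,\xi_n$ be independent symmetric signs independent of $S$, and let $\theta=s^{-1/2}\sum_{i\in S}\xi_ie_i$. Then*

$$Ed(\theta)^2\le8K^2\max(s^{-2},3/n).$$

PROOF. In the definition of $\lambda(\pi)$ we may take $T$ symmetric, so that

$$\|T\|^2=\sum_iT_{iii}^2+3\sum_{i\ne j}T_{ijj}^2+6\sum_{i<j<l}T_{ijl}^2.$$

Averaging over the signs,

$$s^3E\big[\langle T,\theta^{\otimes3}\rangle^2\mid S\big]=\sum_{i\in S}\Big(T_{iii}+3\sum_{j\in S\setminus\{i\}}T_{ijj}\Big)^2+36\sum_{\substack{i<j<l\\ i,j,l\in S}}T_{ijl}^2.$$

The $i$th square is at most $2T_{iii}^2+18s\sum_{j\in S\setminus\{i\}}T_{ijj}^2$. Any $r$ distinct indices all lie in $S$ with probability at most $(s/n)^r$. Hence

$$\lambda(\pi)\le\max\Big(\frac2{s^2n},\frac6{n^2},\frac6{n^3}\Big),$$

and Proposition 6.1 completes the proof. $\square$

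For the isotropic cube, $\log E\cos(\theta\cdot X)=-1/2-1/(20s)+O(s^{-2})$. So the order $1/s$ obtained for $d(\theta)$ when $s\le\sqrt n$ is optimal.

## 7. Optimality of the exponents

The number of vectors in (4) must grow linearly in $n$. For the cube and small $\varepsilon$, each coordinate vector must have inner product exceeding $\delta$ in absolute value with some $u_j$. A single $u_j$ can serve at most $\delta^{-2}$ of them, so $N\ge\delta^2n$.

For independent summands one may take $\delta$ of order $\varepsilon$ in (4), and omit the square root in (9). Neither is possible for general log-concave vectors.

**PROPOSITION 7.1.** *There are universal constants $c>0$ and $k_0$ with the following property. For integers $k\ge k_0$ and $r\ge1$, and $n=rk(k+1)/2$, there are an isotropic log-concave $X\in\mathbf R^n$ and a set $\Theta$ of unit vectors such that:*

1. *$d(\theta)\ge c/\sqrt k$ and $\zeta(\theta)\ge c/\sqrt k$ for all $\theta\in\Theta$;*
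2. *for any unit vectors $u_1,\dots,u_N$, some $\theta\in\Theta$ satisfies*
$$\max_j|\theta\cdot u_j|\le\frac{2e}k\Big(2+\log^+\frac{Nk^2}n\Big);$$
3. *for any isotropic measure $\rho$, some $\theta\in\Theta$ satisfies $L_\rho(\theta)\le216/k$.*

Take $\varepsilon=c/(2\sqrt k)$. Items 1 and 2 show that if $N/n$ is bounded by a fixed power of $1/\varepsilon$, then (4) requires $\delta=O(\varepsilon^2\log(1/\varepsilon))$, however large $r$ is. Items 1 and 3 show that the exponent $1/2$ in (9) cannot be increased.

PROOF. Identify $\mathbf R^{k(k+1)/2}$ with the symmetric $k\times k$ matrices under the Hilbert–Schmidt inner product. For independent standard normal vectors $g_l\in\mathbf R^k$, the Wishart matrix $M=\sum_{l=1}^{k+1}g_lg_l^{\mathsf T}$ has density proportional to $e^{-\operatorname{tr}M/2}$ on the positive definite cone ([23], Theorem 3.2.1). Thus

$$Y=\frac{M-(k+1)I}{\sqrt{2(k+1)}}$$

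is log-concave. It is isotropic because $\operatorname{Var}(g_1^{\mathsf T}Bg_1)=2\|B\|^2$ for symmetric $B$. Let $X$ consist of $r$ independent copies of $Y$. Let $\Theta$ consist of the vectors which vanish outside one of the $r$ blocks, and in that block equal

$$B_v=\frac{vv^{\mathsf T}-I/k}{\sqrt{1-1/k}}\qquad\text{for some unit vector }v\in\mathbf R^k.$$

We have $\operatorname{tr}B_v=0$, $\|B_v\|=1$ and $\operatorname{tr}B_v^3=1+O(1/k)$. The characteristic function of a normal quadratic form gives

$$\log Ee^{i\langle B_v,Y\rangle}=\frac{k+1}2\sum_{m\ge2}\Big(i\sqrt{\tfrac2{k+1}}\Big)^m\frac{\operatorname{tr}B_v^m}m=-\frac12-\frac{i\sqrt2}{3\sqrt k}+O(1/k).$$

Item 1 follows by taking $h=\sin$ as the test function.

Now choose the block and $v$ uniformly at random. Write $v=g/|g|$ with $g$ standard normal, so that $v$ and $|g|$ are independent. For traceless symmetric $B$ and $q\ge2$, Gaussian hypercontractivity ([15], Theorem 5.10) gives

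$$k\,(E|v^{\mathsf T}Bv|^q)^{1/q}\le(E|g^{\mathsf T}Bg|^q)^{1/q}\le\sqrt2\,q\|B\|.$$

Apply this to the traceless parts of the blocks $u^{(1)},\dots,u^{(r)}$ of a unit vector $u$. For the random $\theta\in\Theta$ we obtain

$$E|\theta\cdot u|^q\le\frac1r\sum_{l=1}^r\Big(\frac{2q\|u^{(l)}\|}k\Big)^q\le\frac1r\Big(\frac{2q}k\Big)^q\le\frac{k^2}n\Big(\frac{2q}k\Big)^q.$$

Summing over $u_1,\dots,u_N$ with $q=2+\log^+(Nk^2/n)$ proves item 2. Integrating against $\rho$, which has mass $n$, with $q=3$ proves item 3. $\square$

## 8. Remarks

The resolution of the Kannan–Lovász–Simonovits conjecture is used only to know that $K$ is universal for log-concave vectors. Sections 2 to 6 are proved for any distribution satisfying (2). With Klartag's earlier bound $K\le C\log n$ [19], the explicit estimates of Sections 3, 4 and 6 hold for all convex bodies with logarithmic losses.

When the body is coordinate symmetric, the bound of [18] is stronger than what (9) gives. Proposition 7.1 shows that this loss is the price of treating all bodies.

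Three questions are left open. We do not know whether the logarithm in (3) is needed. We do not know whether (9) holds, up to a constant, with $d(\theta)$ in place of $\zeta(\theta)$; our argument gives only the power $1/6$ of $L_\rho(\theta)$ for the $L^1$ distance. Finally, $\delta$ in Theorem 5.1 comes from a compactness argument, and it would be useful to know whether it can be taken polynomial in $\varepsilon$.
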